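\documentclass[aps,12pt,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Roughness and Helix Step of the Rotor-Router Cluster\\ on a Semi-infinite Cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the clockwise rotor-router walk with independent uniform initial rotors and show that the cluster visited in $n$ excursions is exactly a ball of a random directed graph. On a cylinder of perimeter $L$, the squared width of the cluster surface, averaged over $N$ excursions, is proved to lie between $c\log\min(N,L)$ and $C\min(N/\log N,L^2)$. The width saturates exponentially fast, and the labels of non-contractible contours obey a law of large numbers and a central limit theorem. As $L$ grows, the helix step tends to the axial radius of the planar limit shape divided by $2\pi$. On the plane, we sharpen the shape theorem of Bou-Rabee and Peres by the error term $O(\sqrt{n\log n})$ and prove a power-law lower bound on fluctuations.
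\end{abstract}

\maketitle

\noindent \emph{Keywords}: rotor-router walk, first-passage percolation, surface width, helix structure.

\section{Introduction}

The geometry of the region explored by a rotor-router walker has been under discussion since Priezzhev, Dhar, Dhar and Krishnamurthy introduced the model \cite{PDDK}. For independent uniform rotors on the square lattice, they predicted a radius of order $t^{1/3}$ after $t$ steps. Florescu, Levine and Peres \cite{FLP} obtained the corresponding lower bound on the number of visited sites by cutting the trajectory into excursions.

Recently, Bou-Rabee and Peres \cite{BP} confirmed the prediction. They showed that successive excursions iterate a monotone map, so that the number of excursions needed to reach one site from another is a subadditive passage time. Combining this with a percolation estimate, they proved recurrence and the existence of a convex limit shape. Their shape theorem carries no error term.

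Fluctuations of the cluster have been studied by simulation. Kapri and Dhar \cite{Kapri} found that a planar cluster of radius $R$ has a surface of width $R^\gamma$ with $\gamma=0.40\pm0.06$. Papoyan, Poghosyan and Priezzhev \cite{PPP3} moved the problem to a semi-infinite cylinder of perimeter $L$ and measured the width $W(L,n)$ after $n$ excursions. Their exponents $\alpha=0.51\pm0.03$ and $\beta=0.35\pm0.05$ are close to the KPZ values \cite{KPZ}. They also followed the {\it labels}, the sites where clockwise contours of rotors are closed \cite{PPP1,PPP2}. They found numerically that the $n$-th label of a non-contractible contour has mean height close to $2\pi b_Ln$, with $b_L\to1.80\pm0.05$. To our knowledge, it has not been proved that $b_L$ exists, that the width saturates, or that the surface is rough at all. Roughness is not automatic: Priezzhev \cite{Pr} showed that rotor-router aggregation on a cylinder can have a surface of constant width.

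In this paper, we show that the map of \cite{BP} is {\it additive}: the sites gained in an excursion are those which would be gained from the individual sites of the cluster, each acting alone in the initial rotor configuration. The passage time is therefore a graph distance and has geodesics. It changes by at most one when one rotor is changed, and it obeys an exact duality.

Our first goal is to bound the width from both sides. For all large $N$ and $L$ we prove
\begin{equation}
c\log\min(N,L)\le\frac1N\sum_{n=1}^NW(L,n)^2\le C\min\Big(\frac N{\log N},L^2\Big).
\label{main}
\end{equation}
Thus the surface is rough, and it roughens more slowly than in random deposition. The KPZ exponents are compatible with (\ref{main}), but we do not prove them. Even in lattice first-passage percolation with independent weights, a power improvement of the analogous upper bound is an open problem (see \cite{AB}). The same tools give a quantitative form of the planar shape theorem.

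Our second goal is the helix. We prove that $b_L$ exists for every $L$, and we identify its limit in terms of the planar shape, with an error $O(\sqrt{\log L/L})$.

Several ideas come from first-passage percolation: the concentration argument of Talagrand \cite{Tal}, the averaging of Benjamini, Kalai and Schramm \cite{BKS}, the lower bounds of Newman and Piza \cite{NP}, and the convex hull arguments of Alexander \cite{Al} and Tessera \cite{Tes}. Their theorems do not apply directly, because our edges have unbounded length, are dependent, and are not monotone functions of the rotors.

\section{Definitions and basic theorems}

We use three graphs: the plane $\Z^2$, the infinite cylinder $\Z_L\times\Z$ with $L\ge3$, and the semi-infinite cylinder $h\ge0$, where the height $h$ is the second coordinate. Neighbors are joined by two opposite directed edges. We write $|x-y|$ for the lattice distance and $U_r(x)$ for the ball of radius $r$, which has at most $5r^2$ sites for $r\ge1$. The row of height $j$ is $B_j$, and $B=B_0$. Positive constants $c,C$ may change from line to line and do not depend on $L$ unless we say so.

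At each step, the chip turns the rotor at its site clockwise to the next edge and moves along it. The initial rotor at $z$ thus fixes an {\it exit order} of the $\deg z$ outgoing edges, in which the initial rotor comes last. Initial rotors are independent and uniform. The exception is the boundary $B$ of the semi-infinite cylinder. There, as in \cite{PPP3}, the sites have degree 3, the rotors form a directed cycle, and the walk starts at a site $o\in B$.

An {\it excursion} from $o$ lasts until the chip has returned to $o$ exactly $\deg o$ times. Let $A_n$ be the set of sites visited in the first $n$ excursions. We rely on two known results.

(I) \cite[Lemma 2.4]{FLP} If the excursions are finite, then during the $(n+1)$-th excursion the chip leaves each site $z$ at most $\deg z$ times, and exactly $\deg z$ times if $z\in A_n$.

(II) \cite[Theorem 1.1]{BP} On $\Z^2$, almost surely, the walk is recurrent and $A_n/n$ converges in Hausdorff distance to a deterministic compact convex set $\Omega$ with the origin in its interior.

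For a function $u$ from sites to non-negative integers, let $N_u(e)$ be the number of times the edge $e$ is used when every site $z$ makes its first $u(z)$ exits. We call $u$ {\it balanced} if
\begin{equation}
\sum_{e\text{ entering }z}N_u(e)=u(z)\qquad\text{for all }z,
\end{equation}
and {\it full} at $z$ if $u(z)\ge\deg z$. The function $u=\deg$ is balanced. So is the {\it odometer} of a walk, which counts departures from each site, whenever the chip is back at its starting point. Part (a) below is a form of the least action principle \cite{HLMPPW,FL}.

\medskip
{\it Proposition 1}. (a) If $u$ is balanced, a walk started at $o$ leaves each site $z$ at most $u(z)$ times before its $(u(o)+1)$-th departure from $o$.

(b) Let $u\le\bar u\le\deg$ be balanced and $u(z)=\bar u(z)$. If the last edge used by $\bar u$ at $x$ leads to $z$, then $u(x)=\bar u(x)$.

{\it Proof.} (a) If $z\ne o$ were the first site to exceed its allowance, it would have received the chip $u(z)+1$ times. Its neighbors, staying within their allowances, supply at most $u(z)$ arrivals. (b) The edges entering $z$ that are used by $u$ are among those used by $\bar u$, and the two sets have equal size. Hence $u$ uses the edge from $x$ to $z$. \eop

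Call a row $B_j$ {\it sweeping} if the second exit of each of its sites leads to $B_{j-1}$. This has probability $4^{-L}$, and the first exits then form a cycle along the row. The function
\begin{equation}
u=\deg\ \text{ for }h<j,\qquad u=2\ \text{ for }h=j,\qquad u=0\ \text{ for }h>j
\label{sweep}
\end{equation}
is balanced, so a first excursion started at $h<j$ cannot pass $B_j$. A half-turn of the infinite cylinder gives similar barriers on the other side. Together with (II), this shows that on all three graphs the first excursion from every site is almost surely finite. The same then holds after any change of finitely many rotors, and, by mirror symmetry, after reversing all exit orders. We work on this event throughout.

A {\it contour} is a directed cycle of current rotors with more than two edges. The next statement is the loop reversal property of \cite{HLMPPW,PPP1}. We include a proof because we need it for unbounded regions too.

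\medskip
{\it Proposition 2}. Let the chip of a recurrent walk be at a site $\alpha$ of a contour $\mathcal C$, and let $D$ be the closed region to the right of $\mathcal C$. At some later moment the chip is at $\alpha$ and $\mathcal C$ is reversed. Until the first such moment, the chip stays in $D$ and all rotors in $D$ point along edges of $D$. During this interval, each site of $D\setminus\mathcal C$ whose rotor path leads to $\mathcal C$ makes exactly one full turn.

{\it Proof.} Count exits from the current rotors. Put $\bar u=\deg$ on $D\setminus\mathcal C$ and $\bar u=0$ outside $D$. On $\mathcal C$, let $\bar u$ be the number of exits up to and including the backward edge of $\mathcal C$. Then $\bar u$ uses every directed edge of $D$ except the forward edges of $\mathcal C$, so it is balanced. Stop the walk when the chip is at $\alpha$ after $\bar u(\alpha)$ departures. Its odometer $u$ is balanced, and $u\le\bar u$ by Proposition 1(a). By Proposition 1(b), the equality $u=\bar u$ spreads from $\alpha$ around $\mathcal C$ and then backwards along the rotor paths. \eop

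\section{Excursions and the cluster growth}

Let $f_x\le\deg$ be the odometer of the first excursion from $x$ in the {\it initial} rotor configuration, and let $\Phi(x)$ be its support. This is a connected set containing $x$ and its neighbors. For a finite non-empty set $S$, define
\[
f_S=\max_{x\in S}f_x,\qquad \Phi(S)=\bigcup_{x\in S}\Phi(x).
\]
A {\it chain} of length $m$ is a sequence of distinct sites $x_0,\dots,x_m$ with $x_{i+1}\in\Phi(x_i)$. Its {\it trace} is the connected set $Q=\bigcup_{i=0}^m\Phi(x_i)$. Let $d(x,y)$ be the least length of a chain from $x$ to $y$. For sets, $d$ denotes the minimum over endpoints, and a minimizing chain is a {\it geodesic}. The distance $d$ need not be symmetric. It obeys the triangle inequality, and $d(x,y)\le|x-y|$.

\medskip
{\it Theorem 1}. (a) For $n\ge1$, $A_n=\Phi^n(o)=\{z:d(o,z)\le n\}$.

(b) Let $D$ be a connected component of the complement of $S$. Then $\Phi(S)\cap D$ is determined by the rotors in $D$, and $\Phi(x)\cap D\subseteq\Phi(S)$ for all $x\notin D$.

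(c) On the semi-infinite cylinder, $A_n=\{z:h(z)\ge0,\ T(z)\le n\}$, where $T(z)=d(B,z)$ is computed on the infinite cylinder with the same rotors at $h>0$.

(d) If $d^*$ is the distance obtained by reversing every exit order, then $d(x,y)=d^*(y,x)$.

{\it Proof.} The key fact is that the maximum $u$ of two finitely supported balanced functions $u_1,u_2$ is balanced. Indeed, $N_u=\max(N_{u_1},N_{u_2})$, so
\[
\sum_{e\text{ entering }z}N_u(e)\ge\max(u_1(z),u_2(z))=u(z).
\]
Both sides have the same finite sum over $z$, so equality holds everywhere. (This fact is akin to the confluence of cycle popping \cite{Wilson}.) Hence $f_S$ is balanced. By Proposition 1(a), it is the least balanced function that is full on $S$.

(a) Consider $u=\sum_{j=0}^{n-1}f_{\Phi^j(o)}$. At each site, every term after the first non-zero one equals the degree. The edge counts of the terms therefore add up, and $u$ is balanced. Since $u(o)=n\deg o$, Proposition 1(a) shows that $n$ excursions take finite time and $A_n\subseteq\Phi^n(o)$. Conversely, by (I), the odometer of $n$ excursions is full on $A_{n-1}$ for $n\ge2$. It thus dominates $f_{A_{n-1}}$, and $A_n\supseteq\Phi(A_{n-1})$. Induction from $A_1=\Phi(o)$ gives (a).

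(b) A function $u\le\deg$ that is full on $S$ is balanced exactly when it satisfies the balance equation off $S$ and uses every edge entering $S$. These conditions split into separate conditions for the components of the complement of $S$. So the restriction of $f_S$ to $D$ is the least solution of conditions involving only the rotors in $D$. They do not change when a site $x\notin D$ is added to $S$.

(c) The boundary rotors form a cycle, so Proposition 1(b) with $\bar u=\deg$ shows that $f_o$ is full on $B$. Thus $f_o=f_B$ and $A_n=\Phi^n(B)$. By the description in (b), the iterates $\Phi^n(B)$ agree at $h>0$ on the two cylinders.

(d) The edges not used by $f_x$ form initial segments of the reversed exit orders, so $\deg-f_x$ is balanced for these orders. If $y\notin\Phi(x)$, this function is full at $y$ and vanishes at $x$, whence $x\notin\Phi^*(y)$. The converse follows by symmetry, so reversing a chain gives a chain of the starred model. \eop

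On the cylinder we put $A_0=B$. Iterating (b), we see that for $h(y)>j$ the distance $d(B_j,y)$ depends only on the rotors at $h>j$. Also, consider a chain with $h(x_0)\le j<h(x_m)$, and let $l$ be the last index with $h(x_l)\le j$. By connectedness and (b),
\begin{equation}
\Phi(x_l)\cap B_j\neq\emptyset,\qquad d(B_j,x_m)\le m-l .
\label{screen}
\end{equation}

From now on, distances refer to the plane or the infinite cylinder. We next describe the effect of a local change of rotors.

\medskip
{\it Proposition 3}. Let a geodesic from $S$ to $y$ have length $m$, trace $Q$, and $n_K$ sites in a finite set $K$. Change the rotors in $K$ arbitrarily. Let $d'$ be the new distance and $\Delta=\max_{z,z'\in K}d'(z,z')$. Then

(a) $d'(S,y)\le m+\Delta+1$, and $d'(S,y)\le m$ if $Q\cap K=\emptyset$;

(b) $d'(S,y)\le m+\Delta+3-n_K$;

(c) if $d'(S,y)>m$, then $m\ge d'(S,K)+d'(K,y)-1$.

\noindent In particular, changing one rotor changes $d(S,y)$ by at most 1.

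{\it Proof.} The old and new excursions from a site agree until they hit $K$. This settles the case $Q\cap K=\emptyset$. Otherwise, let $i$ be the first index for which $\Phi(x_i)$ meets $K$. The steps up to $x_i$ remain valid, and $d'(S,K)\le i+1$.

By Theorem 1(b), neither $\Phi(K)$ nor $\Phi(K\cup\{x\})=\Phi(K)\cup\Phi(x)$ depends on the rotors in $K$. Hence every step that ends outside $\Phi(K)$ remains valid. If no site of the geodesic lies in $\Phi(K)$, we are done. If $x_j$ is the last such site, then $d'(K,y)\le1+m-j$, and so
\[
d'(S,y)\le m+\Delta+2-(j-i).
\]
If $j\le i$, the whole chain remains valid. If $j>i$, these inequalities give (a) and (c). When $n_K\ge1$ we have $j-i\ge n_K-1$, which gives (b). When $n_K=0$, (b) follows from (a). \eop

Let $R_x=\max\{|z-x|:z\in\Phi(x)\}$. The event $R_x>r$ depends only on the rotors in $U_r(x)$. Duality turns the qualitative statement (II) into a tail estimate.

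\medskip
{\it Proposition 4}. On the plane and on every cylinder, $\Prob(R_x>s)\le Ce^{-cs}$.

{\it Proof.} Fix an integer $\lambda>5\max_{z\in\Omega}|z|$; note that $\lambda>5$. Call $y$ {\it exposed} if $\Phi(x)$ meets $U_{4r}(y)$ for some $x\notin U_{\lambda r}(y)$. By Theorem 1(b), with $S$ the sphere of radius $\lambda r+1$, this event is determined by the rotors in $U_{\lambda r}(y)$. Its probability $p_r$ is the same on the plane and on cylinders with $L>2\lambda r+4$. By Theorem 1(d), if $y$ is exposed then $d^*(y,x)\le4r+1$ for some $x\notin U_{\lambda r}(y)$. The starred model is a mirror image of the original one, so (II) gives $p_r\to0$ as $r\to\infty$.

Cut the lattice into a grid of rectangular cells with sides between $r$ and $2r$, and mark one site in each cell. If $R_x>s$, then $\Phi(x)$ meets all cells of a self-avoiding sequence of $j=\lfloor s/4r\rfloor$ adjacent cells starting at $x$. There are at most $4^j$ such sequences. All but $C\lambda^2$ of the marked sites in the sequence are exposed, and at least $j/(C\lambda^2)-1$ of the exposed sites have disjoint balls $U_{\lambda r}$. Hence $\Prob(R_x>s)\le4^jp_r^{\,j/(C\lambda^2)-1}$. For a large fixed $r$, this decays exponentially in $s$.

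For the finitely many remaining values of $L$, use the nearest barrier (\ref{sweep}) on either side of $x$. \eop

We shall use the following covering fact. A connected set of $\ell$ sites containing $x$ is covered by at most $2\ell/b+1$ balls of radius $b$, whose centers form a sequence starting at $x$ with steps at most $b$. To see this, walk around a spanning tree and mark every $b$-th site. In particular, the set meets at most $9(2\ell/r+1)$ boxes of a tiling by $r\times r$ squares.

Let $M_m(x)$ be the largest size of the trace of a chain of length at most $m$ that contains $x$. The next bound is in the spirit of greedy lattice animals \cite{CGGK}.

\medskip
{\it Proposition 5}. There is a constant $C_0$ such that $\Prob(M_m(x)>\ell)\le Ce^{-c\ell^{1/10}}$ for all $m\ge1$ and $\ell\ge C_0m$.

{\it Proof.} Let $r_0\ge80$ be a large power of 2, and let $Y_r(Q)$ count the sites $z\in Q$ with $R_z>r$. Call a connected set $Q\ni x$ of size $\ell$ {\it regular} if $Y_r(Q)\le\ell/r^3$ for all powers of two $r\ge r_0$. If a regular set is the trace of a chain of length at most $m$, then
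\[
\ell\le\sum_i5R_{x_i}^2\le5r_0^2(m+1)+\sum_r20r^2Y_r(Q)\le10r_0^2m+\ell/2 .
\]
So $\ell\le C_0m$ with $C_0=20r_0^2$. It suffices to show that an irregular set of size $\ell$ exists with probability at most $Ce^{-c\ell^{1/10}}$, and then to sum over sizes.

A violation with $r>\ell^{1/10}$ requires $R_z>\ell^{1/10}$ for some $z\in U_\ell(x)$, and Proposition 4 applies. For $r\le\ell^{1/10}$, use the covering fact with $b=r^6$. There are at most $(5b^2)^{3\ell/b}$ coverings, each with at most $15\ell b$ sites. A violation yields $j=\lceil\ell/(20r^5)\rceil$ covered sites with $R_z>r$ at mutual distances greater than $2r$. These $j$ events are independent, so the probability is at most
\[
(5b^2)^{3\ell/b}\,\big(15e\ell b/j\big)^j\,(Ce^{-cr})^j\le\big[(5r^{12})^{60/r}\,Cr^{11}e^{-cr}\big]^j .
\]
For large $r_0$ this is at most $e^{-j}\le e^{-\sqrt\ell/20}$. There are $O(\log\ell)$ values of $r$ to sum over. \eop

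\section{Statistical properties of the cluster surface}

Let $\Gamma_n$ be the set of sites of $A_n$ with a neighbor outside $A_n$. Following \cite{PPP3}, put
\begin{equation}
w_n^2=\frac1{\#\Gamma_n}\sum_{z\in\Gamma_n}\big(h(z)-\overline h\,\big)^2,\qquad W(L,n)^2=\E w_n^2,
\end{equation}
where $\overline h$ is the mean height of $\Gamma_n$. Every column contains a surface site, so $\#\Gamma_n\ge L$. Since $T$ changes by at most 1 between neighbors, $T=n$ on $\Gamma_n$. We write $H_n$ for the largest height in $A_n$.

\medskip
{\it Theorem 2}. For all $L\ge3$ and $n,N\ge2$,

(a) $W(L,n)\le C\min(\sqrt{n\log n},\,L)$;

(b) $N^{-1}\sum_{n=1}^NW(L,n)^2\le CN/\log N$;

(c) $N^{-1}\sum_{n=1}^NW(L,n)^2\ge c\log\min(N,L)$, provided $\min(N,L)\ge C$.

\medskip
The upper bounds follow from estimates for a single distance.

\medskip
{\it Proposition 6}. Let $X=d(S,y)$, where $y$ is within lattice distance $m\ge2$ of $S$. With $L=\infty$ for the plane, we have for all $s\ge0$
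\begin{equation}
\Prob(|X-\E X|\ge s)\le Ce^{-cs^2/m}+Ce^{-cm^{1/10}},
\label{conc}
\end{equation}
\begin{equation}
\Var X\le\frac{Cm}{\log\min(m,L)} .
\label{var}
\end{equation}

{\it Proof.} Choose a geodesic by a fixed rule and let $Q$ be its trace. Since $X\le m$, we have $\#Q\le M_m(y)$. Suppose that configurations $\rho,\rho'$ differ at finitely many sites. Changing first the rotors outside $Q$ and then the others one at a time, we get from Proposition 3
\[
X(\rho')\le X(\rho)+\#\{z\in Q(\rho):\rho'(z)\ne\rho(z)\}.
\]
Talagrand's inequality \cite[Theorem 4.1.1]{Tal} states that, on a finite product space, $\Prob(\mathcal A)\Prob(d_{\mathcal A}\ge u)\le e^{-u^2/4}$. Here $d_{\mathcal A}(\rho)=\sup_a\inf_{\rho'\in\mathcal A}\sum_za_z1_{\rho(z)\ne\rho'(z)}$, with the supremum over non-negative unit vectors $a$. Take $\mathcal A=\{X\ge k+s\}$ and $a$ proportional to the indicator of $Q$. This gives
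\[
\Prob(X\ge k+s)\,\Prob(X\le k,\ \#Q\le C_0m)\le e^{-s^2/(4C_0m)} .
\]
(To pass to infinitely many rotors, condition on those outside a growing ball. The conditional probabilities converge to the unconditional ones by the zero-one law.) Take $k$, and then $k+s$, equal to a median and use Proposition 5. We obtain (\ref{conc}) with the median in place of the mean. As $0\le X\le m$, the two differ by at most $C\sqrt m$, and (\ref{conc}) follows.

For (\ref{var}) we use the inequality \cite[Proposition 2.1]{BR}, in the form stated in \cite{AB}:
\begin{equation}
\Var f\,\log\frac{\Var f}{\sum_z(\E|f-\E_zf|)^2}\le16\sum_z\E(f-\E_zf)^2,
\label{BRineq}
\end{equation}
where $f$ is square integrable and $\E_z$ averages over the rotor at $z$. Let $b=\lfloor\min(m,L)^{1/4}\rfloor$. By (\ref{conc}), we may assume that $b$ is large. As in \cite{BKS}, let $f$ be the average of $d(S+w,y+w)$ over $w$ in a $b\times b$ box $\Lambda\ni0$. Then $|f-X|\le4b$. Proposition 3 gives $|f-\E_zf|\le1$. If $X'$ is obtained by resampling the rotor at $z$, it also gives $\E|X-\E_zX|\le2\E(X'-X)_+\le2\Prob(z\in Q)$. Therefore
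\[
\E|f-\E_zf|\le2q_z,\qquad q_z=b^{-2}\,\E\#\big(Q\cap(z-\Lambda)\big),\qquad\sum_zq_z=\E\#Q\le Cm .
\]
By Proposition 4, except with probability $Cb^2e^{-cb^{1/4}}$, every $\Phi(x)$ that meets $z-\Lambda$ has $R_x\le b^{1/4}$. The sites $x$ concerned are then within distance $4b$ of one another, so a geodesic contains at most $4b+1$ of them. Each contributes at most $5b^{1/2}$ sites to $Q$. Hence $q_z\le Cb^{-1/2}$.

The denominator in (\ref{BRineq}) is thus at most $Cmb^{-1/2}$, and the right side is at most $Cm$. Either $\Var f\le mb^{-1/4}$, or the logarithm exceeds $c\log b$. Both cases give (\ref{var}). \eop

{\it Proof of Theorem 2(a,b).} Let $T_k=T(0,k)$ and $\theta_k=\E T_k$. We first show that
\begin{equation}
|k-k'|\le C|\theta_k-\theta_{k'}|+C\log^{10}(k+k'+2).
\label{slope}
\end{equation}
Let $y=(0,k+j)$ with $k,j\ge1$, and apply (\ref{screen}) to a geodesic from $B$ to $y$. Since $d(B_j,y)$ has the law of $T_k$, we get $\theta_{k+j}-\theta_k\ge\E l$. The trace of $x_0,\dots,x_l$ has more than $j$ sites. Suppose $j\ge C\log^{10}(k+j)$. By Proposition 5, with probability at least $1/2$ we have $|x_0-y|\le C_0(k+j)$, and $M_{j/C_0}(x)\le j$ for all $x\in B$ within this distance of $y$. Then $l>j/C_0$. This proves (\ref{slope}); the index 0 is covered because $|\theta_{k+1}-\theta_k|\le1$.

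Let $a(n)$ be the least $k$ with $\theta_k\ge n$. Then $|\theta_{a(n)}-n|\le1$, and (\ref{slope}) gives $a(n)\le C_1n$ for some $C_1\ge C_0$. Proposition 5 also gives
\begin{equation}
\Prob(T_k\le n)\le Ce^{-ck^{1/10}}\qquad\text{for }k\ge C_0n .
\label{far}
\end{equation}
Replacing $\overline h$ by $a(n)$ can only increase $w_n^2$. Using $\#\Gamma_n\ge L$ and the rotational symmetry of the cylinder, we obtain for any $s\ge0$
\begin{equation}
W(L,n)^2\le s^2+\sum_{k\ge1:\ |k-a(n)|>s}(k-a(n))^2\,\Prob(T_k=n).
\label{Wbound}
\end{equation}
Take $s$ to be a large multiple of $\sqrt{n\log n}$. By (\ref{slope}) and (\ref{conc}), the probabilities with $k\le C_1n$ are at most $Cn^{-3}$. By (\ref{far}), the other terms have a bounded sum. This proves the first bound in (a).

For the second bound, let $n\ge1$ and $n'=\max(n-L,0)$. Since $T$ varies by at most $L/2$ along a row, all heights in $\Gamma_n$ lie in $(H_{n'},H_n]$. The event $H_{n'}=k$ depends only on rotors at $h\le k$. On this event, by (\ref{screen}), $H_n-k$ is at most the distance by which $\Phi^L(B_k)$ extends beyond $B_k$. This distance depends only on rotors at $h>k$ and is at most $\max_{x\in B_k}M_L(x)$. By Proposition 5, its second moment is at most $CL^2$.

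If $L\le N^{1/4}$, (b) follows from $W\le CL$. Otherwise, sum (\ref{Wbound}) with $s=0$ and use (\ref{slope}), (\ref{far}) and (\ref{var}):
\begin{align*}
\sum_{n=1}^NW(L,n)^2&\le\sum_{k\ge1}\E\big[(k-a(T_k))^2;\ T_k\le N\big]\\
&\le C+C\sum_{k\le C_1N}\big(\Var T_k+\log^{20}N\big)\le\frac{CN^2}{\log N}.
\end{align*}
\eop

The lower bound needs a local change that speeds up the growth. Let $r$ be even and let $K$ be an $r\times r$ box. A superscript $K$ will mean that the rotors in $K$ are replaced by a fixed directed cycle through all sites of $K$. By Proposition 1(b), this change has $\Delta=1$. So for $X=d(S,y)$, Proposition 3 gives
\begin{equation}
X^K\le X+2,\qquad X^K\le X-n_K+4\chi_K,
\label{gain}
\end{equation}
where $\chi_K$ is the indicator that $Q$ meets $K$. For disjoint boxes, real weights $a_K$ and any bounded function $\Psi$ of the rotors,
\begin{equation}
\sum_Ka_K\,\E(\Psi-\Psi^K)\le2^{r^2}\Big(\Var\Psi\,\sum_Ka_K^2\Big)^{1/2}.
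\label{CS}
\end{equation}
Indeed, let $I_K$ indicate that $K$ already carries the cycle. These variables are independent with mean $p=4^{-r^2}$. The left side of (\ref{CS}) is the covariance of $\Psi$ with $\sum_Ka_K(1-I_K/p)$, and the Cauchy--Schwarz inequality applies.

The width is insensitive to fluctuations of the surface as a whole. We must therefore consider the difference of two distances, and show that it is large with probability close to one.

\medskip
{\it Proposition 7}. For every $\delta>0$ there are $c_\delta>0$ and $\ell_\delta$, independent of $L$, with the following property. If $\ell\ge\ell_\delta$, and $x,y$ lie in one row with $h(x)\ge\ell$ and $|x-y|\ge\ell$, then
\[
\Prob\big(|T(x)-T(y)|\le c_\delta\sqrt{\log\ell}\,\big)\le\delta .
\]

{\it Proof.} Put $F=T(x)-T(y)$ and suppose that $\Prob(|F|\le s)>\delta$ for some $s\le\sqrt\ell$. We bound $s$ from below. The even number $r$ will depend only on $\delta$, and $\ell$ is large compared with $r$. Let $\psi(u)$ be the point of $[-s-2r,s+2r]$ nearest to $u$.

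Let $R$ run over the powers of two in $[\ell^{1/4},\ell^{1/2}]$; there are $J\ge c\log\ell$ of them. Tile a neighborhood of $x$ by $r\times r$ boxes, and let $\mathcal K_R$ consist of those inside $U_R(x)$. The quantities $n_K,\chi_K$ refer to a geodesic from $B$ to $x$. Let $\mathcal G$ be the event that $M_m(x),M_m(y)\le C_0m$ for all integers $m\ge\ell^{1/5}$. By Proposition 5, $\Prob(\mathcal G^c)$ decays faster than any power of $\ell$.

On $\mathcal G$, the geodesic has length at least $\ell/C_0$. Its last $\lfloor R/2C_0\rfloor$ steps stay in $U_{R/2}(x)$, which is covered by $\mathcal K_R$. If $\Phi(x_i)$ meets $U_R(x)$, then $d(x_i,x)\le R+1$. So $Q\cap U_R(x)$ lies in the trace of the last $R+1$ steps, a connected set of at most $2C_0R$ sites. With an absolute constant $C_2$, we conclude that on $\mathcal G$
\begin{equation}
\sum_{K\in\mathcal K_R}n_K\ge\frac R{2C_0},\qquad\sum_{K\in\mathcal K_R}\chi_K\le\frac{C_2R}r .
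\label{count}
\end{equation}

Next we claim that on $\mathcal G$, for every $K\in\mathcal K_R$,
\begin{equation}
\psi(F^K)\le\psi(F-n_K+4\chi_K).
\label{clip}
\end{equation}
If $T^K(y)\ge T(y)$, this follows from (\ref{gain}). Otherwise, Proposition 3(c) with the two configurations exchanged gives $T^K(y)\ge d(B,K)+d(K,y)-1$. Also $T^K(x)\le T(x)+2\le d(B,K)+\sqrt\ell+2$. On $\mathcal G$ we have $d(K,y)\ge(\ell-\sqrt\ell)/C_0$. Hence $F^K\le-s-2r$, so $\psi(F^K)$ is the minimum of $\psi$, and (\ref{clip}) holds again.

A geodesic has at most $2r$ sites in a box. Since $\psi$ is non-decreasing and 1-Lipschitz, (\ref{clip}) implies $\psi(F)-\psi(F^K)\ge n_K1_{|F|\le s}-4\chi_K$. Choose $r\ge32C_0C_2/\delta$. By (\ref{count}),
\[
\sum_{K\in\mathcal K_R}\E\big[\psi(F)-\psi(F^K)\big]\ge\frac{\delta R}{2C_0}-\frac{4C_2R}r-o(1)\ge\frac{\delta R}{4C_0},
\]
where $o(1)$ accounts for $\mathcal G^c$. Apply (\ref{CS}) to $\Psi=\psi(F)$ with $a_K=\sum_RR^{-1}1_{K\in\mathcal K_R}$. We have $\sum_Ka_K^2\le10\sum_{R\le R'}R/R'\le20J$, so
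\[
\frac{\delta J}{4C_0}\le2^{r^2}(s+2r)\sqrt{20J}.
\]
Thus $s>c_\delta\sqrt{\log\ell}$ for a suitable $c_\delta$ and all large $\ell$. \eop

{\it Proof of Theorem 2(c).} Put $\delta=1/(8C_0)$, $\ell=\min(N,L)/4$ and $s=\lfloor c_\delta\sqrt{\log\ell}\rfloor$. Let $k_p(n)$ be the largest height of $A_n$ in column $p$. It increases strictly with $n$, and $(p,k_p(n))\in\Gamma_n$. Call an ordered pair of columns $(p,q)$ {\it separated} at time $n$ if $|T(q,k_p(n))-n|>s$.

Suppose that the columns are at distance at least $L/4$; there are at least $L^2/3$ such pairs. By (\ref{far}), with probability tending to one, the distinct heights $k_p(n)$ with $N/2<n\le N$ all lie in $(N/2,C_0N]$. Applying Proposition 7 to each of these rows, we find that the expected number of such $n$ at which the pair is not separated is at most $\delta C_0N+o(N)\le N/4$. If $P_n$ is the fraction of pairs separated at time $n$, it follows that
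\[
\sum_{N/2<n\le N}\E P_n\ge N/12 .
\]

For a separated pair put $k=k_p(n)$. If $T(q,k)>n+s$, then $(q,k-s)\notin A_n$. If $T(q,k)<n-s$, then $(q,k+s)\in A_n$. In both cases, column $q$ contains a surface site whose height differs from $k$ by at least $s$. With $g_n=\#\Gamma_n/L$, this gives
\[
w_n^2=\frac1{2(\#\Gamma_n)^2}\sum_{z,z'\in\Gamma_n}\big(h(z)-h(z')\big)^2\ge\frac{s^2P_n}{2g_n^2}.
\]
The sets $\Gamma_n$ are disjoint, so $\sum_{n\le N}\E g_n\le\sum_{k\ge1}\Prob(T_k\le N)\le CN$. By H\"older's inequality, with sums over $N/2<n\le N$,
\[
\frac N{12}\le\sum_n\E P_n^{1/3}\le\Big(\sum_n\E\frac{P_n}{g_n^2}\Big)^{1/3}\Big(\sum_n\E g_n\Big)^{2/3}.
\]
Hence $\sum_n\E w_n^2\ge cs^2N$. \eop

\section{The cluster on the plane}

To identify the helix step we need a quantitative form of (II). Put $g(x)=\E d(0,x)$ on $\Z^2$ and $\eps(r)=\sqrt{r\log r}$. The function $g$ is subadditive and invariant under quarter-turns, and $c|x|\le g(x)\le|x|$ by Proposition 5. So $\mu(x)=\lim_n g(nx)/n$ extends to a norm, and $\mu\le g$.

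\medskip
{\it Theorem 3}. (a) The shape $\Omega$ is the unit ball of $\mu$. Although all rotors turn clockwise, $\Omega$ is invariant under the reflections of the lattice.

(b) Almost surely, for all large $n$,
\begin{equation}
\big(n-C\sqrt{n\log n}\big)\Omega\cap\Z^2\subseteq A_n\subseteq\big(n+C\sqrt{n\log n}\big)\Omega .
\label{shape}
\end{equation}
The number of sites visited in $t$ steps is $|\Omega|^{1/3}(3t/4)^{2/3}+O(\sqrt{t\log t})$, where $|\Omega|$ is the area.

(c) Let $\xi\in\Omega$ have the greatest Euclidean norm, and let $z_n$ be a site nearest to $n\xi$. For large $n$,
\[
c\,(n/\log n)^{1/4}\le\Var d(0,z_n)\le Cn/\log n .
\]

{\it Proof.} By (\ref{conc}) and a union bound, for any fixed $\lambda$ there is $C$ such that, with probability at least $1-Cr^{-3}$,
\begin{equation}
|d(y,z)-g(z-y)|\le C\eps(r)\qquad\text{for all }y,z\in U_{\lambda r}(0).
\label{unif}
\end{equation}
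We show that $g$ may be replaced here by $\mu$, following the ideas of \cite{Al,Tes}. Let $D(r)$ be the convex hull of $\{x:g(x)\le r\}$, with $r$ large.

Suppose $g(x)\le2r$. With positive probability, (\ref{unif}) holds and a geodesic from $0$ to $x$ stays in $U_{\lambda r}(0)$, for a suitable constant $\lambda$. Its middle site $y$ then satisfies $g(y),g(x-y)\le r+C\eps(r)$. Hence $D(2r)\subseteq2D(r+C\eps(r))$.

Put $r_0=r$ and $r_{j+1}=2(r_j-C\eps(r_j))$. Then $D(r_j)\subseteq2^jD(r)$, and
\[
2^{-j}r_j\ge r-C\sum_{i\ge0}2^{-i}\eps(2^ir)\ge r-C'\eps(r).
\]
If $x\in\Z^2$, $u>0$ and $u\mu(x)<r-C'\eps(r)$, then $\lfloor2^ju\rfloor x\in D(r_j)$ for large $j$, so $ux\in D(r)$. By density, after enlarging the constant,
\[
\{\mu\le r\}\subseteq D(r'),\qquad r'=r+C\eps(r).
\]

Now let $x\in\Z^2$ have $\mu(x)=6r$. By Carath\'eodory's theorem, $x=\sum_{i=1}^3\lambda_iy_i$ with $\lambda_i\ge0$, $\sum\lambda_i=6$ and $g(y_i)\le r'$. Put $x'=x-\sum\lfloor\lambda_i\rfloor y_i$. The fractional parts of the $\lambda_i$ sum to an integer $\nu\le2$. So $\mu(x')\le\nu r'\le\mu(x)/2$ and $g(x)\le(6-\nu)r'+g(x')$, whence
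\[
g(x)-\mu(x)\le g(x')-\mu(x')+6(r'-r).
\]
Iterating until the norm is bounded gives $0\le g(x)-\mu(x)\le C\eps(|x|)$ for $|x|\ge2$. Thus (\ref{unif}) holds with $\mu$ in place of $g$.

The Borel--Cantelli lemma and Theorem 1(a) now give (\ref{shape}) for the unit ball of $\mu$, which must equal $\Omega$. By (I), the first $n$ excursions take $\frac43|\Omega|n^3+O(n^2\eps(n))$ steps, while $\#A_n=|\Omega|n^2+O(n\eps(n))$. Eliminating $n$ completes (b).

A lattice reflection $\sigma$ maps the starred model to the original one in law. By Theorem 1(d),
\[
g(x)=\E d^*(x,0)=\E d(\sigma x,0)=g(-\sigma x)=g(\sigma x).
\]
This completes (a).

The upper bound in (c) is (\ref{var}). For the lower bound we use a direction of curvature, as in \cite{NP}. Let $X=d(0,z_n)$. With probability at least $1-Cn^{-3}$, the trace of the geodesic has at most $Cn$ sites and (\ref{unif}) holds with $\mu$ and $r=n$ on a ball containing it. The Euclidean norm satisfies $\|z\|\le\|\xi\|\mu(z)$, so every site $z$ of the geodesic obeys
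\[
\|z\|+\|z_n-z\|\le\|\xi\|\big(\mu(z)+\mu(z_n-z)\big)\le\|z_n\|+C\eps(n).
\]
This is a deterministic ellipse with axes $O(n)$ and $O(\sqrt{n\eps(n)})$. Tile the plane by boxes of a large fixed even side $r$, and give weight $a_K=1$ to the boxes meeting the ellipse. On the event just described, (\ref{gain}) and the covering fact give $\sum_Ka_K(X-X^K)\ge X-Cn/r\ge n/2$. Off this event, each term is at least $-2$. Therefore (\ref{CS}) yields $n^2\le Cn\sqrt{n\eps(n)}\,\Var X$, which is the claim. \eop

{\it Remark}. If the width of the planar surface is measured from the boundary of $n\Omega$, then (\ref{shape}) gives $\gamma\le1/2$ for the exponent of \cite{Kapri}. We do not know whether $\Omega$ is a disc.

\section{The helix structure}

We return to the semi-infinite cylinder, drawn as a planar annulus with inner ring $B$. A contour is {\it clockwise} if the region to its right is bounded. Labels are defined as in \cite{PPP3}. When the chip is on a clockwise contour at a moment $t$ that has not been skipped, its site receives a label. The interval $[t,\bar t)$ is then skipped, where $\bar t$ is the moment of reversal from Proposition 2. Let $\hat\alpha_n$ be the $n$-th label whose contour is non-contractible, and define $b_L(n)$ by
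\begin{equation}
\E h(\hat\alpha_n)=2\pi n\,b_L(n).
\end{equation}

{\it Theorem 4}. For every $L\ge3$ there are constants $v_L>1$, $\sigma_L>0$, $c_L>0$, $a_L$ and $W_L$ such that the following hold. The error terms in (a) and (b) may depend on $L$.

(a) $\E H_n=v_Ln+a_L+O(e^{-c_Ln})$ and $W(L,n)=W_L+O(e^{-c_Ln})$. Almost surely, the largest height reached in $t$ steps is asymptotic to $\sqrt{v_Lt/(2L)}$.

(b) Almost surely, all labels $\hat\alpha_n$ exist and $h(\hat\alpha_n)/n\to v_L$. The law of $(h(\hat\alpha_n)-v_Ln)/\sqrt n$ tends to the centered normal law with variance $\sigma_L^2$. Moreover, $b_L(n)=b_L+O(1/n)$ with $b_L=v_L/2\pi$.

(c) Let $v$ be the radius of $\Omega$ along a lattice axis. For all large $L$,
\[
\Big|b_L-\frac v{2\pi}\Big|\le C\sqrt{\frac{\log L}L},\qquad c\sqrt{\log L}\le W_L\le CL .
\]

{\it Proof.} In parts (a) and (b), constants may depend on $L$.

(a) Let $B_j$, $j\ge1$, be a sweeping row, first reached in excursion $n$. Then $f_{A_{n-1}}$ is bounded by the function (\ref{sweep}), so $H_n=j$. A balanced function that is positive at one site of $B_j$ is positive on the whole row, because the first exits form a cycle. So $B_j\subseteq A_n$. If all the rows $B_j,\dots,B_{j+L-1}$ are sweeping, the cluster gains exactly one of them in each excursion. Every site with $0\le h\le j$ has $T\le n+L/2$. Hence $A_{n+L-1}=\{0\le h\le j+L-1\}$.

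Call a row a {\it ring} if its initial rotors form a clockwise contour. Let $\tau$ be the first $n$ such that $A_n=\{0\le h\le k\}$ for some $k$ and one of $B_1,\dots,B_k$ is a ring. Put $\eta=H_\tau\ge\tau$. A given block of $L+1$ rows consists of a ring followed by $L$ sweeping rows with positive probability. So $\eta$ has an exponential tail.

The event $\{\tau=n,\eta=k\}$ depends only on the rotors at $h\le k$. By Theorem 1(b), the later growth beyond $B_\eta$ is an independent translated copy of the whole process. The growth therefore splits into independent identically distributed {\it epochs} of duration $\tau$ and height $\eta$.

A sweeping row is not a ring. So, given that $B_1$ is sweeping, $(\tau,\eta)$ has the unconditional law of $(\tau+1,\eta+1)$. It follows that $\tau$ is aperiodic, and that $\eta-u\tau$ is non-constant for every $u\ne1$. If some rotor of $B_1$ points to $B$, then $H_1\ge2$ by Proposition 1(b), and $\eta>\tau$. Consequently,
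\[
v_L=\frac{\E\eta}{\E\tau}>1,\qquad\sigma_L^2=\frac{\Var(\eta-v_L\tau)}{\E\tau}>0 .
\]
The law of large numbers and the central limit theorem for renewal-reward processes apply to $H_n$ with these parameters. Also $\#A_n\sim Lv_Ln$, so by (I) the first $n$ excursions take $(2+o(1))Lv_Ln^2$ steps. This gives the last statement of (a).

Let $p_i$ be the probability that an epoch ends at time $i$, with $p_0=1$. For an aperiodic $\tau$ with an exponential tail, Kendall's theorem \cite[Theorem 15.1.1]{MT} gives $p_i=1/\E\tau+O(e^{-ci})$. If $Y_n$ is either $H_n-H_{n-1}$ or $w_n^2$, then
\[
\E Y_n=\sum_{j=1}^np_{n-j}\,\E[Y_j;\tau\ge j],\qquad0\le\E[Y_j;\tau\ge j]\le\E[\eta^2;\eta\ge j]\le Ce^{-cj}.
\]
Thus $\E Y_n$ converges exponentially fast. For the height increments the limit is $\E\eta/\E\tau$. This proves (a).

(b) The walk is recurrent by (I) and Theorem 1, so Proposition 2 applies. Suppose that at some moment the chip is on a non-contractible clockwise contour $\mathcal C$. This moment belongs to the skipped interval of a labeled contour $\mathcal C'$, possibly $\mathcal C$ itself. During that interval the rotors in the closed interior of $\mathcal C'$ do not point out of it. So $\mathcal C$ lies in the closed interior of $\mathcal C'$, and $\mathcal C'$ is non-contractible.

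Apply this when the chip first reaches a ring $B_j$, $j\ge1$. We obtain a labeled non-contractible contour $\mathcal C'$ lying in $h\ge j$. Once $\mathcal C'$ is reversed, the region on its right is its exterior. By Proposition 2, the chip and all contours through it remain in the closed exterior until the clockwise contour $\mathcal C'$ is restored. By the preceding paragraph, a new non-contractible label appears no later than that moment. Its contour again lies in $h\ge j$.

By induction, there are infinitely many non-contractible labels, and all labels created after the chip reaches $B_j$ lie in $h\ge j$. From the label of $\mathcal C'$ onward, $o$ is visited only in the skipped intervals of non-contractible contours. The rotor path from any visited site leads to the chip, since rotors record last exits. So, by Proposition 2, the rotor at $o$ makes exactly one full turn in each such interval.

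Let $B_{j_1}$ be the first ring and $\hat\alpha_{n_0}$ the corresponding label. We have shown that, for some random integer $\kappa$ and all $n\ge n_0$, the label $\hat\alpha_n$ is created in excursion $n+\kappa$. The chip reaches $B_{j_1}$ within $j_1$ excursions, hence within $4Lj_1^2$ steps. So $n_0,|\kappa|\le4Lj_1^2+1$, and these variables have all moments finite.

Let $Z_m$ be the total height of the epoch containing excursion $m$ and of the preceding epoch, if there is one. Every epoch contains a ring, so a label created in excursion $m$ has height within $Z_m$ of $H_m$. Summing over the starting time of the two epochs gives
\[
\E Z_m^2\le\E\eta^2+\E[(\tau_1+\tau_2)(\eta_1+\eta_2)^2]\le C,
\]
where $(\tau_1,\eta_1)$ and $(\tau_2,\eta_2)$ are independent copies of $(\tau,\eta)$. Since $H_m-H_{m-1}\le Z_m$, the $L^2$ norm of $Z_{n+i}+|H_{n+i}-H_n|$ is at most $C(1+|i|)$. If $n<n_0$, then $h(\hat\alpha_n)\le j_1$. By the Cauchy--Schwarz inequality,
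\[
\E|h(\hat\alpha_n)-H_n|\le C\sum_i(1+|i|)\,\Prob(\kappa=i)^{1/2}+Cn\,\Prob(n_0>n)^{1/2}\le C .
\]
Also $Z_m/m\to0$ almost surely. All statements of (b) now follow from those for $H_n$.

(c) The bounds on $W_L$ follow from Theorem 2 by letting $n,N\to\infty$. For the step, note that $H_n/n\to v_L$ and $T$ varies by at most $L/2$ along a row, so $\theta_k/k\to1/v_L$. By (\ref{screen}), $d(B,B_{j+k})\ge d(B,B_j)+d(B_j,B_{j+k})-1$. Together with the triangle inequality, this gives for every $k\ge1$
\begin{equation}
\E d(B,B_k)-1\le\frac k{v_L}\le\E d\big((0,0),(0,k)\big).
\label{sandwich}
\end{equation}

Take $k=\lfloor L/(8C_0)\rfloor$. For a fixed $x\in B$, identify the rotors in $U_{L/4}(x)$ with rotors on the plane. If the planar $M_k(x)$ is at most $C_0k$, the sets $\Phi^i(x)$, $i\le k$, are the same in both geometries. By convexity and the reflection symmetry in Theorem 3(a), the minimum of $\mu$ on the line $h=k$ is attained on the axis and equals $k/v$. Now use Proposition 5 and (\ref{unif}) with $\mu$. With probability at least $1-CL^{-3}$, both $d(x,B_k)$ and $d(x,x+(0,k))$ are within $C\eps(k)$ of $k/v$.

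These distances never exceed $k$. A union bound over the $L$ sites of $B$ therefore shows that both ends of (\ref{sandwich}) equal $k/v+O(\eps(k))$. Hence $|1/v_L-1/v|\le C\sqrt{\log L/L}$, which proves (c). \eop

{\it Remark}. The constant $b=\lim b_L$ estimated in \cite{PPP3} thus exists and equals $v/2\pi$. Theorem 4 concerns the heights of the labels and makes no statement about their angular positions.

\begin{thebibliography}{99}

\bibitem{PDDK} V.B. Priezzhev, D. Dhar, A. Dhar and S. Krishnamurthy, Eulerian walkers as a model of self-organized criticality, Phys. Rev. Lett. {\bf 77}, 5079 (1996).

\bibitem{FLP} L. Florescu, L. Levine and Y. Peres, The range of a rotor walk, Amer. Math. Monthly {\bf 123}, 627 (2016).

\bibitem{BP} A. Bou-Rabee and Y. Peres, Eulerian walkers on $\Z^2$ have range exponent $2/3$, arXiv:2608.23545 (2026).

\bibitem{Kapri} R. Kapri and D. Dhar, Asymptotic shape of the region visited by an Eulerian walker, Phys. Rev. E {\bf 80}, 051118 (2009).

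\bibitem{PPP3} Vl.V. Papoyan, V.S. Poghosyan and V.B. Priezzhev, Rotor-router walk on a semi-infinite cylinder, arXiv:1606.01756 (2016).

\bibitem{KPZ} M. Kardar, G. Parisi and Y.-C. Zhang, Dynamic scaling of growing interfaces, Phys. Rev. Lett. {\bf 56}, 889 (1986).

\bibitem{PPP1} Vl.V. Papoyan, V.S. Poghosyan and V.B. Priezzhev, A loop reversibility and subdiffusion of the rotor-router walk, arXiv:1501.02580 (2015).

\bibitem{PPP2} Vl.V. Papoyan, V.S. Poghosyan and V.B. Priezzhev, Spiral structures in the rotor-router walk, arXiv:1512.00280 (2015).

\bibitem{Pr} V.B. Priezzhev, Perfect boundaries in rotor-router aggregation on cylinders, arXiv:1612.03701 (2016).

\bibitem{AB} S. Armstrong and A. Bou-Rabee, Fluctuation bounds for rotationally invariant first-passage percolation, arXiv:2610.42124 (2026).

\bibitem{Tal} M. Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, Publ. Math. IH\'ES {\bf 81}, 73 (1995).

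\bibitem{BKS} I. Benjamini, G. Kalai and O. Schramm, First passage percolation has sublinear distance variance, Ann. Probab. {\bf 31}, 1970 (2003).

\bibitem{NP} C.M. Newman and M.S.T. Piza, Divergence of shape fluctuations in two dimensions, Ann. Probab. {\bf 23}, 977 (1995).

\bibitem{Al} K.S. Alexander, Approximation of subadditive functions and convergence rates in limiting-shape results, Ann. Probab. {\bf 25}, 30 (1997).

\bibitem{Tes} R. Tessera, Speed of convergence in first passage percolation and geodesicity of the average distance, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 54}, 569 (2018).

\bibitem{HLMPPW} A.E. Holroyd, L. Levine, K. M\'esz\'aros, Y. Peres, J. Propp and D.B. Wilson, Chip-firing and rotor-routing on directed graphs, Progr. Probab. {\bf 60}, 331 (2008).

\bibitem{FL} T. Friedrich and L. Levine, Fast simulation of large-scale growth models, Random Struct. Alg. {\bf 42}, 185 (2013).

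\bibitem{Wilson} D.B. Wilson, Generating random spanning trees more quickly than the cover time, Proc. 28th ACM Symposium on Theory of Computing, 296 (1996).

\bibitem{CGGK} J.T. Cox, A. Gandolfi, P.S. Griffin and H. Kesten, Greedy lattice animals I: upper bounds, Ann. Appl. Probab. {\bf 3}, 1151 (1993).

\bibitem{BR} M. Bena\"im and R. Rossignol, Exponential concentration for first passage percolation through modified Poincar\'e inequalities, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 44}, 544 (2008).

\bibitem{MT} S.P. Meyn and R.L. Tweedie, {\it Markov Chains and Stochastic Stability} (Springer, London, 1993).

\end{thebibliography}

\end{document}
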